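\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,esint}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title[Energy Scaling for Arbitrary Diagonal Wells]{On the Scaling Laws of Singular Perturbation Models with Arbitrary Diagonal Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the energy scaling of singularly perturbed multi-well problems without gauge invariance for all finite sets of diagonal wells, all affine Dirichlet data, all growth exponents $p\in[1,\infty)$ and all bounded Lipschitz domains. For data in the lamination convex hull the minimal energy is comparable to $\epsilon^{p/(p+m)}$. Here $m$ counts rounds of \emph{simultaneous} lamination, and it can be smaller than the order of lamination. This part holds for all compact sets of diagonal wells. For the remaining data in the quasiconvex hull the energy equals $\exp(-\sqrt{2p\gamma|\log\epsilon|})$ up to powers of $|\log\epsilon|$, where $\gamma$ is given by a finite-dimensional problem. For the Tartar square $\gamma=\log 2$, which identifies the optimal constant in its scaling law. The lower bounds follow from a real-space estimate showing that, between two nearby length scales, the diagonal entries of the gradient are almost independent.
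\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In variational models for shape-memory alloys, the length scales of a microstructure result from the competition between a multi-well elastic energy and a small surface energy \cite{KM92,KM94,M99a}. This article concerns models without gauge invariance whose wells are diagonal matrices. Let $n\ge2$ and $p\in[1,\infty)$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $K$ be a non-empty compact set of diagonal $n\times n$ matrices. For $F\in\R^{n\times n}$ we set
\[
\mathcal A_F:=\{u\in W^{1,p}_{loc}(\R^n;\R^n):\ u(x)=Fx \text{ in }\R^n\setminus\Omega\}
\]
and consider the two customary sharp interface problems
\begin{align}
E_\epsilon(F)&:=\inf\Big\{\int_\Omega|\nabla u-\chi|^p\,dx+\epsilon|D\chi|(\Omega):\ u\in\mathcal A_F,\ \chi\in BV(\Omega;K)\Big\},\label{eq:E}\\
\tilde E_\epsilon(F)&:=\inf\Big\{\int_\Omega\dist^p(\nabla u,K)\,dx+\epsilon|D^2u|(\Omega):\ u\in\mathcal A_F\Big\}.\label{eq:Et}
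\end{align}

R\"uland and Tribuzio \cite{RT23} studied a family of $n+1$ wells of ``staircase type'', whose lamination convex hull is a finite union of segments. For $p=2$ and the unit cube they proved that $E_\epsilon(F)\sim\epsilon^{2/(m+2)}$ if $F$ is a laminate of order $m$. Our aim is to remove the restrictions on the wells, the exponent, the domain and the datum. More precisely, we
\begin{itemize}
\item prove matching algebraic bounds for every compact set $K$ of diagonal matrices and every datum in its lamination convex hull;
\item determine the energy up to powers of $|\log\epsilon|$ for every finite such set and every other datum in its quasiconvex hull;
\item deduce the optimal constant in the scaling law of the Tartar square.
\end{itemize}
From now on we identify a diagonal matrix $A$ with the vector $(A_1,\dots,A_n)\in\R^n$ of its diagonal entries. The hulls $K^{(j)}$, $K^{(lc)}$ and $K^{(qc)}$ are recalled in Section \ref{sec:not}.

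\subsection{Laminates of finite order}
Laminations in different coordinate directions can be superposed at a single length scale. The relevant notion of order has to take this into account.

\begin{defi}[The box order]\label{def:box}
A \emph{box} is a set $\prod_{i=1}^n[a_i,b_i]$ with $a_i\le b_i$. Its \emph{vertices} are the points of $\prod_{i=1}^n\{a_i,b_i\}$. Let $K^{[0]}:=K$, and let $K^{[j+1]}$ be the union of all boxes whose vertices all lie in $K^{[j]}$. For $m\ge1$ the elements of $K^{[m]}\setminus K^{[m-1]}$ are said to have \emph{box order} $m$.
\end{defi}

Two diagonal matrices are rank-one connected exactly if they differ in a single entry. Hence $K^{(j)}\subset K^{[j]}\subset K^{(nj)}$, and every $F\in K^{(lc)}\setminus K$ has a finite box order.

\begin{thm}[Scaling for data of finite order]\label{thm:finite}
Let $K$ be a compact set of diagonal matrices and let $F\in K^{(lc)}\setminus K$ have box order $m$. There are constants $0<c\le C$, depending on $n,p,\Omega,K,F$, such that for all $\epsilon\in(0,1)$
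\[
c\,\epsilon^{\frac p{p+m}}\le E_\epsilon(F)\le C\epsilon^{\frac p{p+m}}.
\]
The same bounds hold for $\tilde E_\epsilon(F)$.
\end{thm}

If $K^{(lc)}$ contains no two-dimensional box, then $K^{[j]}=K^{(j)}$ for all $j$. Thus Theorem \ref{thm:finite} contains \cite[Theorems 1--4]{RT23}. It also proves the bound $\epsilon^{p/(p+n)}$ conjectured at the end of \cite[Section 7]{RT23}, together with its optimality. In general, however, the order of lamination does \emph{not} determine the scaling. For $K=\{-1,1\}^n$ the datum $F=0$ is a laminate of order $n$, but it has box order one and energy of order $\epsilon^{p/(p+1)}$.

\subsection{Laminates of infinite order}\label{sec:intro-inf}
Let now $K$ be finite and $F\in K^{(qc)}\setminus K^{(lc)}$. A \emph{splitting} of $A\in\R^n$ is a product $\nu_1\otimes\dots\otimes\nu_n$ of probability measures on $\R$, each supported in at most two points, which has barycentre $A$. A \emph{grid} is a product $G=G_1\times\dots\times G_n$ of finite subsets of $\R$. For $w:G\to\R$ and $B\in G$ we put
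\begin{equation}\label{eq:T}
Tw(B):=\min\Big\{\int w\,d\nu:\ \nu\text{ is a splitting of $B$ supported in }G\Big\}.
\end{equation}
Take for $G$ the smallest grid containing $K\cup\{F\}$, and let $w_k:=T^k\mathbf 1_{G\setminus K}$. Then $w_k(F)$ is the least mass left outside $K$ after $k$ rounds of splitting in $G$, starting from $F$. Its rate of decay governs the energy.

\begin{thm}[Scaling for data of infinite order]\label{thm:infinite}
Let $K$ be a finite set of diagonal matrices and let $F\in K^{(qc)}\setminus K^{(lc)}$. Then the limit
\[
\gamma=\gamma(K,F):=-\lim_{k\to\infty}\frac1k\log w_k(F)
\]
exists and lies in $(0,\infty)$. There are $C,\epsilon_0>0$, depending on $n,p,\Omega,K,F$, such that for all $\epsilon\in(0,\epsilon_0)$
\[
|\log\epsilon|^{-C}\exp\big(-\sqrt{2p\gamma|\log\epsilon|}\big)\le E_\epsilon(F)\le|\log\epsilon|^{C}\exp\big(-\sqrt{2p\gamma|\log\epsilon|}\big).
\]
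The same bounds hold for $\tilde E_\epsilon(F)$.
\end{thm}

The proof computes $\gamma$ from the eigenvalues of finitely many stochastic matrices. We do not determine the optimal power of $|\log\epsilon|$.

Both energies vanish for $F\in K$. For $F\notin K^{(qc)}$ they are of order one, by \eqref{eq:qc} below. For finite sets of diagonal wells, Theorems \ref{thm:finite} and \ref{thm:infinite} therefore give the complete list of scaling laws under affine Dirichlet conditions.

\subsection{The Tartar square}
The standard example for Theorem \ref{thm:infinite} is
\[
K_T:=\{(-1,-3),\,(-3,1),\,(1,3),\,(3,-1)\},\qquad K_T^{(lc)}=K_T .
\]

\begin{thm}[The optimal constant for the Tartar square]\label{thm:tartar}
Let $K=K_T$ and $F\in K_T^{(qc)}\setminus K_T$. Then $\gamma(K_T,F)=\log2$. Consequently, for every $p\in[1,\infty)$,
\[
\log E_\epsilon(F)=-\sqrt{2p\log 2}\;|\log\epsilon|^{\frac12}+O(\log|\log\epsilon|)\quad\text{as }\epsilon\to0,
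\]
and the same is true for $\tilde E_\epsilon(F)$.
\end{thm}

The lower bound remains valid for periodic boundary conditions, see Remark \ref{rmk:per}.

\subsection{Relation to the literature}
The scaling $\epsilon^{2/3}$ and the branching construction go back to Kohn and M\"uller \cite{KM92,KM94}; see also \cite{CC15}. For higher order laminates, Lorent \cite{L01} treated a discrete three-well problem with $p=1$. The lower bounds in \cite{RT23} rely on Fourier localization and on polynomial relations between the entries of the wells. This method was extended to other surface energies in \cite{RTTZ25}, and to geometrically linear models and exponents $p\ge2$ in \cite{MR25}. Very recently Hofmann, Machill and R\"uland \cite{HMR26} adapted Lorent's real-space argument and obtained the lower bound $\epsilon^{p/(p+2)}$ for his three wells and all $p\ge1$. This is an instance of Theorem \ref{thm:finite} with $n=m=2$. All these results concern particular configurations of wells.

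For the Tartar square, upper bounds of the form $\exp(-C|\log\epsilon|^{1/2})$ are due to Winter \cite{W97} and Chipot \cite{C99}. A lower bound with any power larger than $\frac12$ of the logarithm was proved in \cite{RT22}. The best previous result is that of Machill \cite{Ma26}. He proves the upper bound for every $C<\sqrt{2p\log2}$ and, for $p\ge2$, the lower bound with $C=\max\{4.9730\sqrt p,\,3.2243\,p\}$. Theorem \ref{thm:tartar} closes this gap and shows that the constant in his upper bound is the optimal one.

Our lower bounds use no relation between the entries of the wells. We average the phase indicator at a scale $r'$ and consider its distribution on cubes of size $r>r'$. This distribution is a product measure, up to an error of $r/r'$ times the $L^p$ norm of the elastic strain. Passing from $r$ to $r'$ thus allows only one round of splitting.

Several ideas in the proofs have earlier sources. Applying Jensen's inequality scale by scale to almost diagonal gradients is the strategy of M\"uller \cite{M99b} and of Lee, M\"uller and M\"uller \cite{LMM11}, who use Haar projections to prove lower semicontinuity. The description of separately convex hulls by martingales is due to Aumann and Hart \cite{AH86}. The reduction to a grid by multilinear interpolation is due to Matou\v sek and Plech\'a\v c \cite{MP98}. Proposition \ref{prop:rate} is a Perron--Frobenius statement of a kind familiar for controlled Markov chains, cf.\ \cite{RW82}. Our upper bounds are iterated branching constructions, as in \cite{RT23,Ma26}.

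\subsection{Outline of the article}
\begin{itemize}
\item Section \ref{sec:not} fixes the notation and discusses grids.
\item Sections \ref{sec:low} and \ref{sec:up} provide the tools for the lower and the upper bounds.
\item Theorems \ref{thm:finite}, \ref{thm:infinite} and \ref{thm:tartar} are proved in Sections \ref{sec:finite}, \ref{sec:infinite} and \ref{sec:tartar}, respectively.
\end{itemize}

\section{Notation and Auxiliary Results}\label{sec:not}

Constants $c,C>0$, and those implicit in $\lesssim$, may depend on $n,p,\Omega,K,F$. They never depend on $\epsilon$, on the competitor, or on the number $N$ of length scales used below. We write $Q:=(0,1)^n$, $Q_r(x):=x+(-\frac r2,\frac r2)^n$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\R^n)}$.

\subsection{Hulls and energies}
As usual, $K^{(0)}:=K$, the set $K^{(j+1)}$ arises from $K^{(j)}$ by adding all segments between rank-one connected points of $K^{(j)}$, and $K^{(lc)}:=\bigcup_jK^{(j)}$. The quasiconvex hull $K^{(qc)}$ consists of all $A$ with $f(A)\le\max_Kf$ for every quasiconvex $f:\R^{n\times n}\to\R$. It is contained in $\conv K$, so its elements are diagonal. For compact $K$ and every $p\in[1,\infty)$ one has (see \cite{Z97} and \cite[Section 4]{M99a})
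\begin{equation}\label{eq:qc}
F\in K^{(qc)}\iff\inf_{u\in\mathcal A_F}\int_\Omega\dist^p(\nabla u,K)\,dx=0 .
\end{equation}
The next result is needed only to show that $\gamma>0$.

\begin{prop}[\cite{LMM11}]\label{prop:LMM}
Let $f:\R^n\to\R$ be convex in each variable, with $0\le f(A)\le C(1+|A|^2)$. Assume that $V_k\rightharpoonup V$ in $L^2(\R^n;\R^n)$ and that $(\p_jV_{k,i})_k$ is precompact in $W^{-1,2}(\R^n)$ whenever $i\ne j$. Then $\int f(V)\varphi\,dx\le\liminf_k\int f(V_k)\varphi\,dx$ for every non-negative $\varphi\in C_c(\R^n)$.
\end{prop}

The two energies are related by a standard argument, cf.\ \cite{RTTZ25}.

\begin{lem}\label{lem:compare}
If $K$ is finite, then $E_\epsilon(F)\lesssim\tilde E_\epsilon(F)$.
\end{lem}

\begin{proof}
Let $u\in\mathcal A_F$ with $\nabla u\in BV(\Omega)$, and let $s>0$ be such that distinct wells have distance at least $4s$. By the coarea formula, for each $A\in K$ there is $s_A\in(s,2s)$ such that $\{|\nabla u-A|<s_A\}$ has perimeter at most $s^{-1}|D^2u|(\Omega)$ in $\Omega$. These sets are disjoint. Let $\chi=A$ on them, and let $\chi$ be a fixed well on the remaining set, where $\dist(\nabla u,K)\ge s$. Then $|\nabla u-\chi|\lesssim\dist(\nabla u,K)$ and $|D\chi|(\Omega)\lesssim|D^2u|(\Omega)$.
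\end{proof}

\subsection{Grids}
A point belongs to $K^{[j+1]}$ if and only if it has a splitting supported in $K^{[j]}$. Hence, for any grid $G$, any $K'\subset G$ and any $B\in G$, induction on $j$ gives
\begin{equation}\label{eq:zero}
T^j\mathbf 1_{G\setminus K'}(B)=0\quad\Longrightarrow\quad B\in(K')^{[j]}.
\end{equation}
The minimum in \eqref{eq:T} is taken over a finite set which contains the Dirac mass at $B$. The operator $T$ is monotone, positively homogeneous and superadditive.

For $a\in G_i$ let $h_{i,a}:\conv G_i\to[0,1]$ be the hat function which equals $1$ at $a$, vanishes on $G_i\setminus\{a\}$ and is affine between consecutive points of $G_i$. We extend $w:G\to\R$ to a Lipschitz function on the box $\conv G$ by
\[
\overline w(A):=\sum_{B\in G}w(B)\prod_{i=1}^nh_{i,B_i}(A_i).
\]

\begin{lem}[A Jensen inequality]\label{lem:jensen}
Let $w:G\to\R$ and let $\nu=\nu_1\otimes\dots\otimes\nu_n$ be a product probability measure on $\conv G$ with barycentre $A$. Then $\int\overline w\,d\nu\ge\overline{Tw}(A)$.
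\end{lem}

\begin{proof}
The measure $\mu_i$ on $G_i$ with weights $\int h_{i,a}\,d\nu_i$ is a probability measure with barycentre $A_i$, and $\int\overline w\,d\nu=\int w\,d(\otimes_i\mu_i)$. We claim that
\[
\mu_i=\sum_{a\in G_i}h_{i,a}(A_i)\,\mu_{i,a},
\]
where each $\mu_{i,a}$ is a probability measure on $G_i$ with barycentre $a$. This is clear if $A_i\in G_i$. Otherwise $a<A_i<b$ for two consecutive points $a,b\in G_i$. The normalized restrictions of $\mu_i$ to $(-\infty,a]$ and $[b,\infty)$ have barycentres $t_-\le a$ and $t_+\ge b$. For $t\in[t_-,t_+]$ let $\mu^t$ be their convex combination with barycentre $t$. Since $t\mapsto\mu^t$ is affine, $\mu_i=\mu^{A_i}=h_{i,a}(A_i)\mu^a+h_{i,b}(A_i)\mu^b$, as claimed.

The probability measures on $G_i$ with a given barycentre form a polytope whose extreme points have at most two atoms. Thus $\otimes_i\mu_{i,B_i}$ is a convex combination of splittings of $B$ supported in $G$, and $\int w\,d(\otimes_i\mu_{i,B_i})\ge Tw(B)$. We multiply by $\prod_ih_{i,B_i}(A_i)$ and sum over $B\in G$.
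\end{proof}

\section{Preliminaries for the Lower Bounds}\label{sec:low}

In this section $F$ is diagonal and $R$ is a box containing $K\cup\{F\}$. Let $u\in\mathcal A_F$ and let $\chi:\Omega\to K$ be measurable. We extend $\chi$ by $F$ to $\R^n$ and put
\[
e:=\|\nabla u-\chi\|_p=\|\nabla u-\chi\|_{L^p(\Omega)}.
\]
Let $M_rg(x):=\fint_{Q_r(x)}g\,dy$. This convolution operator commutes with derivatives and satisfies
\begin{equation}\label{eq:M}
\|M_rg\|_p\le\|g\|_p,\qquad\|\p_iM_rg\|_p\le\frac2r\|g\|_p .
\end{equation}
The second bound holds because each partial derivative of the kernel is a measure of total variation $2/r$. Given length scales $1\ge r_1\ge\dots\ge r_N>0$, we define
\[
\chi^k:=M_{r_k}M_{r_{k+1}}\cdots M_{r_N}\chi:\R^n\to R,\qquad k=1,\dots,N.
\]

\begin{lem}[Almost independence between two scales]\label{lem:indep}
There is $C=C(n,\Omega)$ such that the following holds.
\begin{itemize}
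\item[(i)] $\|\chi^1-F\|_p\le Ce/r_1$.
\item[(ii)] For $1\le k<N$ there is a function $\beta_k\ge0$ with $\|\beta_k\|_p\le Ce\,r_k/r_{k+1}$ and the following property. For every $x\in\R^n$ there is a product probability measure $\nu_{k,x}$ on $R$ with barycentre $\chi^k(x)$ such that, for all Lipschitz $f:R\to\R$,
\begin{equation}\label{eq:indep}
M_{r_k}\big(f\circ\chi^{k+1}\big)(x)\ge\int f\,d\nu_{k,x}-\Lip(f)\,\beta_k(x).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: Comparison with a gradient.} Let $v(x):=u(x)-Fx$ and
\[
Z_i^k:=F_i+\p_iM_{r_k}\cdots M_{r_N}v_i .
\]
As $\chi$ and $F$ are diagonal, $\|\p_jv_i\|_p\le e$ for $j\ne i$. Letting $\p_j$ act on $v_i$ and $\p_i$ on the kernel of $M_{r_k}$, we infer from \eqref{eq:M} that
\begin{equation}\label{eq:Z}
\|Z_i^k-\chi_i^k\|_p\le e,\qquad\|\p_jZ_i^k\|_p\le\frac{2e}{r_k}\quad\text{for }j\ne i.
\end{equation}
Poincar\'e's inequality in one direction $j\ne i$ gives $\|v_i\|_p\le\diam(\Omega)\,e$. Hence $\|Z^1_i-F_i\|_p\le2\diam(\Omega)\,e/r_1$, which implies (i).

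\emph{Step 2: The product measure.} Fix $k$ and $x$ and let $Q':=Q_{r_k}(x)$. For a function $g$ on $Q'$ let $[g]_i$ be its average over all variables except the $i$-th. Put $Y_i:=[\chi_i^{k+1}]_i$, and let $\nu_{k,x}$ be the distribution of $Y=(Y_1,\dots,Y_n)$ under the normalized Lebesgue measure on $Q'$. Since $Y_i$ depends only on the $i$-th variable, $\nu_{k,x}$ is a product measure on $R$. Its barycentre is $\fint_{Q'}\chi^{k+1}=\chi^k(x)$. Applying the one-dimensional Poincar\'e inequality in each of the variables $j\neq i$ in turn, we obtain
\[
\fint_{Q'}|\chi^{k+1}-Y|\le\sum_{i=1}^n\fint_{Q'}\Big(2|\chi_i^{k+1}-Z_i^{k+1}|+r_k\sum_{j\ne i}|\p_jZ_i^{k+1}|\Big)=:\beta_k(x).
\]
This yields \eqref{eq:indep}. The bound on $\|\beta_k\|_p$ follows from \eqref{eq:M}, \eqref{eq:Z} and $r_k\ge r_{k+1}$.
\end{proof}

We will integrate \eqref{eq:indep} over nested cubes. Fix $x_0$ and $\varrho>0$ with $Q_{2\varrho}(x_0)\subset\Omega$, and assume that
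\begin{equation}\label{eq:small}
r_1+\dots+r_N\le\varrho .
\end{equation}
For $1\le k\le N+1$ let $\Omega_k\subset\Omega$ be the cube with centre $x_0$ and side length $\varrho+r_1+\dots+r_{k-1}$. Fubini's theorem and the translation estimate in $BV$ give
\begin{align}
\int_{\Omega_k}M_{r_k}g\,dx&\le\int_{\Omega_{k+1}}g\,dx&&\text{for }g\ge0,\label{eq:nested}\\
\int_{\Omega_N}|M_{r_N}g-g|\,dx&\le\sqrt n\,r_N|Dg|(\Omega)&&\text{for }g\in BV(\Omega).\label{eq:BV}
\end{align}

\section{Preliminaries for the Upper Bounds}\label{sec:up}

For a diagonal matrix $A$, a bounded open set $U$ and $t>0$ we define
\[
\Phi_A(t;U):=\inf_v\Big\{\int_U\dist^p(A+\nabla v,K)\,dx+t|D^2v|(\R^n)\Big\},\qquad\Phi_A(t):=\Phi_A(t;Q).
\]
The infimum is taken over all Lipschitz maps $v:\R^n\to\R^n$ which vanish outside $U$. Note that $\tilde E_\epsilon(F)\le\Phi_F(\epsilon;\Omega)$ and $\Phi_A(t)\le\dist^p(A,K)$.

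\subsection{A covering argument}
The following lemma lets us insert a construction on the cube into a set of any shape. We use it both for $\Omega$ and for the phases of a coarser microstructure.

\begin{lem}\label{lem:cover}
Let $\alpha\in(0,1)$ and $a,b\ge0$ be such that $\Phi_A(t)\le a+bt^\alpha$ for all $t>0$. Let $U$ be bounded and open, with $|\{x\in U:\dist(x,\p U)<r\}|\le Sr$ for all $r>0$. Then
\[
\Phi_A(t;U)\le a|U|+C(n,\alpha)\,b\,|U|^{1-\alpha}(St)^\alpha .
\]
In particular, for $A=F$ we have $\tilde E_\epsilon(F)\le C(n,\alpha,\Omega)(a+b\epsilon^\alpha)$.
\end{lem}

\begin{proof}
The maximal half-open dyadic cubes contained in $U$ form a partition of $U$. On such a cube of side length $\ell$ we have $\dist(\cdot,\p U)\le2\sqrt n\,\ell$. By scaling, the infimum for its interior is $\ell^n\Phi_A(t/\ell)$. We use almost minimizers on finitely many of the cubes and $v=0$ on the rest of $U$, whose measure is arbitrarily small. This gives
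\[
\Phi_A(t;U)\le a|U|+b\,(2\sqrt n\,t)^\alpha\int_U\dist(x,\p U)^{-\alpha}dx .
\]
The integral is at most $\int_0^\infty\min\{|U|,Ss^{-1/\alpha}\}\,ds=(1-\alpha)^{-1}|U|^{1-\alpha}S^\alpha$. Finally, a bounded Lipschitz domain satisfies the assumption on $U$ for some $S$.
\end{proof}

\subsection{Simultaneous branching}
We next realize a splitting at a single length scale $\delta$. Each component is a branching construction in the sense of \cite{KM92,KM94}, with the refinement ratio chosen as in \cite[Section 3]{RT23}.

\begin{lem}\label{lem:branch}
Let $\nu$ be a splitting of $A$. There is $C=C(n,p,\nu)$ such that for every $\delta\in(0,1]$ there are a Lipschitz map $v:\R^n\to\R^n$ vanishing outside $Q$ and a finite partition of $Q$, up to a null set, into open convex polytopes $\omega$ on which $v$ is affine, with the following properties.
\begin{itemize}
\item[(i)] $\|\nabla v\|_\infty\le C$ and $\sum_\omega\mathcal H^{n-1}(\p\omega)\le C/\delta$.
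\item[(ii)] $\|\p_jv_i\|_p\le C\delta$ for $i\ne j$.
\item[(iii)] For $B\in\supp\nu$ let $U_B$ be the union of those $\omega$ on which $A+(\p_1v_1,\dots,\p_nv_n)=B$. Then $|Q\setminus\bigcup_BU_B|\le C\delta^p$ and $|U_B|\le(1+C\delta)\,\nu(\{B\})$.
\end{itemize}
\end{lem}

\begin{proof}
Replacing $\delta$ by $1/\lceil1/\delta\rceil$, we may assume that $1/\delta\in\N$. Fix $\theta\in(0,\frac12)$ with $2^p\theta^{p-1}>1$, and put $\ell_k:=2^{-k}\delta$ and $d_k:=\theta^k$. Let $J\ge0$ be the first index with $d_J\le\ell_J$. Then $\ell_k\le d_k/(2\theta)$ for $k\le J$, and
\begin{equation}\label{eq:sums}
d_J\le\sum_{k=0}^Jd_k\Big(\frac{\ell_k}{d_k}\Big)^p\le C\delta^p,\qquad\sum_{k=0}^J\frac{d_k}{\ell_k}\le\frac C\delta .
\end{equation}

\emph{Step 1: Definition of $v_i$.} If $\nu_i$ is a Dirac mass, let $v_i=0$. Otherwise $\supp\nu_i=\{A_i-a,A_i+b\}$ with $a,b>0$. Let $s_k$ be the $\ell_k$-periodic function with $s_k(y)=\min\{by,a(\ell_k-y)\}$ on $[0,\ell_k]$. Then $0\le s_{k+1}\le s_k\le b\ell_k$. On $[0,1]^2$ we set
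\[
f(y,z):=\begin{cases}
\min\Big\{s_k(y),\ s_{k+1}(y)+b\ell_k\dfrac{z-d_{k+1}}{d_k-d_{k+1}}\Big\}&\text{if }d_{k+1}\le z\le d_k,\ 0\le k<J,\\[2ex]
\min\{s_J(y),\ b\ell_Jz/d_J\}&\text{if }0\le z\le d_J .
\end{cases}
\]
We call these regions the layers $0,\dots,J$. The function $f$ is continuous, with $f(\cdot,d_k)=s_k$, and it vanishes for $y\in\{0,1\}$ and for $z=0$. In the layers $k<J$ we have $\p_yf\in\{-a,b\}$ a.e., and in the last one $\p_yf\in\{-a,0,b\}$ a.e. In the layer $k$ we have $|\p_zf|\le2b\ell_k/d_k$. For $x\in Q$ let
\[
v_i(x):=f(x_i,z_i(x)),\qquad z_i(x):=\min_{j\ne i}\min\{x_j,1-x_j\}.
\]
Then $v_i$ vanishes on $\p Q$ and $\|\nabla v_i\|_\infty\le C$. Since $|\{z_i\le d_k\}|\le2nd_k$, both (ii) and the first bound in (iii) follow from \eqref{eq:sums}.

\emph{Step 2: The partition.} The layer $k$ consists of $1/\ell_k$ periods, each of which is a union of a bounded number of convex polygons on which $f$ is affine. Moreover, $Q$ is divided into $2(n-1)$ convex polytopes on each of which $z_i$ equals one of the functions $x_j$, $1-x_j$. The preimage of the layer $k$ is thereby divided into at most $C/\ell_k$ convex polytopes on which $v_i$ is affine. Each lies in a box with side lengths $\ell_k,d_k,1,\dots,1$, so by convexity its perimeter is at most $Cd_k$. By \eqref{eq:sums} the total perimeter is at most $C/\delta$.

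We take the common refinement of these $n$ partitions. Its boundaries are covered by the previous ones, and $\mathcal H^{n-1}$-a.e.\ point lies on the boundary of at most two cells. This proves (i).

\emph{Step 3: Volume fractions.} For $\emptyset\ne I\subset\{1,\dots,n\}$ we have $\int_Q\det(\p_jv_i)_{i,j\in I}\,dx=0$, because $v$ vanishes on $\p Q$. All terms of this determinant except one contain an off-diagonal derivative. Thus (i) and (ii) give
\[
\Big|\int_Q\prod_{i\in I}\p_iv_i\,dx\Big|\le C\delta .
\]
Let $\psi_B$ be a product of $n$ affine functions, one of each coordinate, which equals $1$ at $B$ and vanishes on the rest of $\supp\nu$. Then $\psi_B(A)=\int\psi_B\,d\nu=\nu(\{B\})$. Expanding $\psi_B$ around $A$, we conclude that
\[
|U_B|-C\delta^p\le\int_Q\psi_B\big(A+(\p_1v_1,\dots,\p_nv_n)\big)dx\le\nu(\{B\})+C\delta .
\]
As $\nu(\{B\})>0$, this completes the proof of (iii).
\end{proof}

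\begin{prop}[One round of splitting]\label{prop:step}
Let $\nu$ be a splitting of $A$ and let $\alpha\in(0,1)$. There is $C=C(n,p,K,\nu,\alpha)$ with the following property. If $a(B),b\ge0$ are such that $\Phi_B(t)\le a(B)+bt^\alpha$ for all $t>0$ and $B\in\supp\nu$, then for all $t>0$ and $\delta,\eta\in(0,1]$
\[
\Phi_A(t)\le(1+\eta)(1+C\delta)\int a\,d\nu+C\Big(\eta^{1-p}\delta^p+\frac t\delta+b\Big(\frac t\delta\Big)^\alpha\Big).
\]
\end{prop}

\begin{proof}
Let $v$ and $U_B$ be as in Lemma \ref{lem:branch}. We test with $v+\sum_Bv^B$, where $v^B$ is admissible for $\Phi_B(t;U_B)$. On $U_B$ we have $A+\nabla v=B+g$, where $g$ is the off-diagonal part of $\nabla v$. Hence, on $U_B$,
\[
\dist^p(A+\nabla v+\nabla v^B,K)\le(1+\eta)\dist^p(B+\nabla v^B,K)+C\eta^{1-p}|g|^p .
\]
The set $Q\setminus\bigcup_BU_B$ contributes at most $C\delta^p$ to the elastic energy, and $|D^2v|(\R^n)\le C/\delta$. Therefore
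\[
\Phi_A(t)\le(1+\eta)\sum_B\Phi_B(t;U_B)+C\eta^{1-p}\delta^p+C\frac t\delta .
\]
In a convex polytope $\omega$, the points at distance less than $r$ from $\p\omega$ are covered by prisms of height $r$ over the facets. Their measure is thus at most $r\mathcal H^{n-1}(\p\omega)$. So Lemma \ref{lem:cover} applies to $U_B$ with $S=C/\delta$, and the claim follows from Lemma \ref{lem:branch}(iii).
\end{proof}

\section{Laminates of Finite Order: Proof of Theorem \ref{thm:finite}}\label{sec:finite}

\subsection{Upper bound}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:finite}]
There is a finite set $K'\subset K$ with $F\in(K')^{[m]}$, and replacing $K$ by $K'$ does not decrease the energies. So we may assume that $K$ is finite. By Lemmas \ref{lem:compare} and \ref{lem:cover} it suffices to show that for every $j\ge1$ and $A\in K^{[j]}$ there is a constant $C$, which may depend on $A$ and $j$, with
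\[
\Phi_A(t)\le C\,t^{\frac p{p+j}}\quad\text{for all }t>0.
\]
This is trivial for $t\ge1$. For $t<1$ we argue by induction on $j$. We choose a splitting of $A$ supported in $K^{[j-1]}$ and apply Proposition \ref{prop:step} with $a=0$, $\eta=1$ and $\delta=t^{1/(p+j)}$. Note that $t/\delta=\delta^{p+j-1}\le\delta^p$. If $j=1$, we may take $b=0$. If $j\ge2$, we may take $\alpha=\frac p{p+j-1}$, and then $(t/\delta)^\alpha=\delta^p$. In both cases $\Phi_A(t)\le C\delta^p$, as required.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:finite}]
\emph{Step 1: Test functions.} Fix a closed cube $R\supset K\cup\{F\}$ with axis-parallel sides. For $h>0$ let $G^h\ni F$ be a grid with $\conv G^h=R$ whose cells have diameter at most $h$. Let $K_h:=\{B\in G^h:\dist(B,K)\le h\}$.

If $A_h\in K_h^{[j]}$ and $A_h\to A$ along a sequence $h\to0$, then $A\in K^{[j]}$. For $j=0$ this holds because $K$ is closed. The inductive step follows by passing to a subsequence along which the vertices of the corresponding boxes converge. Since $F\notin K^{[m-1]}$, we can therefore fix $h$ such that $F\notin K_h^{[m-1]}$.

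With $G=G^h$, let $f_j:=\overline{T^j\mathbf 1_{G\setminus K_h}}$ for $0\le j\le m-1$. These are non-negative Lipschitz functions on $R$. By construction $f_0=0$ on $K$, and $f_{m-1}(F)>0$ by \eqref{eq:zero}. Lemma \ref{lem:jensen} shows that
\begin{equation}\label{eq:fj}
\int f_j\,d\nu\ge f_{j+1}(A)
\end{equation}
for $j\le m-2$ and every product probability measure $\nu$ on $R$ with barycentre $A$.

\emph{Step 2: Passing through the scales.} Consider a competitor with finite energy $\mathcal E$ in \eqref{eq:E} or \eqref{eq:Et}. In the second case let $\chi$ be a measurable nearest point projection of $\nabla u$ onto $K$. In both cases $e\le\mathcal E^{1/p}$. We use Section \ref{sec:low} with
\[
N=m,\qquad r_k=r^k,\qquad r:=\epsilon^{\frac1{p+m}}.
\]
The energies are non-decreasing in $\epsilon$, so we may assume that $\epsilon$ is small enough for \eqref{eq:small} to hold. Let
\[
I_k:=\int_{\Omega_k}f_{m-k}(\chi^k)\,dx .
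\]
Lemma \ref{lem:indep}(i) gives $I_1\ge\varrho^nf_{m-1}(F)-Ce/r$. For $k<m$, \eqref{eq:indep} and \eqref{eq:fj} yield
\[
f_{m-k}(\chi^k)\le M_{r_k}\big(f_{m-k-1}\circ\chi^{k+1}\big)+C\beta_k .
\]
By \eqref{eq:nested} and H\"older's inequality, $I_k\le I_{k+1}+Ce/r$.

\emph{Step 3: Conclusion.} Since $f_0$ vanishes on $K$,
\[
I_m\lesssim\int_{\Omega_m}|M_{r_m}\chi-\chi|\,dx\lesssim e+\frac{r^m}\epsilon\mathcal E .
\]
Here we applied \eqref{eq:BV} to $\chi$ in the case of \eqref{eq:E}. In the case of \eqref{eq:Et} we first replaced $\chi$ by $\nabla u$, at the cost $Ce$, and then applied \eqref{eq:BV} to $\nabla u$. As $r^m/\epsilon=r^{-p}$, we arrive at
\[
1\lesssim(r^{-p}\mathcal E)^{\frac1p}+r^{-p}\mathcal E .
\]
Hence $\mathcal E\gtrsim r^p=\epsilon^{p/(p+m)}$.
\end{proof}

\section{Laminates of Infinite Order: Proof of Theorem \ref{thm:infinite}}\label{sec:infinite}

Throughout this section $K$, $F$, $G$ and $w_k$ are as in Section \ref{sec:intro-inf}, and $R:=\conv G$. By Lemma \ref{lem:compare} it is enough to bound $\tilde E_\epsilon(F)$ from above and $E_\epsilon(F)$ from below.

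\subsection{The decay rate}
A \emph{scheme} is a family $\boldsymbol\nu=(\nu_B)_{B\in G}$ in which $\nu_B$ is a splitting of $B$ supported in $G$, and $\nu_B$ is the Dirac mass at $B$ if $B\in K$. There are finitely many schemes. Each defines a Markov chain on $G$, and we write
\[
P_{\boldsymbol\nu}w(B):=\int w\,d\nu_B,\qquad q_k(\boldsymbol\nu):=P_{\boldsymbol\nu}^kw_0(F),\qquad\rho(\boldsymbol\nu):=\limsup_{k\to\infty}q_k(\boldsymbol\nu)^{1/k}.
\]

\begin{prop}\label{prop:rate}
Let $\lambda:=\min_{\boldsymbol\nu}\rho(\boldsymbol\nu)$. Then $0<\lambda<1$, and the following holds.
\begin{itemize}
\item[(i)] There is a scheme $\boldsymbol\nu$ with $q_k(\boldsymbol\nu)\le C(k+1)^{\#G}\lambda^k$ for all $k\ge0$.
\item[(ii)] There is $w:G\to[0,\infty)$ with $w=0$ on $K$, $w(F)>0$ and $Tw\ge\lambda w$.
\item[(iii)] The limit $\gamma$ in Theorem \ref{thm:infinite} exists and equals $-\log\lambda$.
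\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: Proof of (i).} By \eqref{eq:zero}, $0<w_k(F)\le q_k(\boldsymbol\nu)\le1$ for every scheme and every $k$. The Jordan normal form of $P_{\boldsymbol\nu}$ shows that, for $k\ge\#G$, the number $q_k(\boldsymbol\nu)$ is a non-empty finite sum $\sum_lp_l(k)\zeta_l^k$. Here the $\zeta_l$ are distinct non-zero eigenvalues and the $p_l$ are non-zero polynomials of degree less than $\#G$. Hence $\rho(\boldsymbol\nu)=\max_l|\zeta_l|\in(0,1]$, and (i) holds for a minimizing scheme.

\emph{Step 2: Proof of (ii) and (iii).} Let $\mathcal C$ be the set of all $w:G\to[0,\infty)$ which vanish on $K$ and satisfy $Tw\ge\lambda w$. It is closed under addition. So there is $w\in\mathcal C$ whose support $S$ contains the supports of all elements of $\mathcal C$. Suppose that $F\notin S$, so that $F\in H:=G\setminus(S\cup K)$.

Let $\Delta$ be the simplex of all $z:G\to[0,\infty)$ which vanish outside $H$ and satisfy $\sum_Bz(B)=1$. For $B\in H$ let $T'z(B)$ be the minimum of $\int z\,d\nu$ over the splittings of $B$ supported in $G\setminus S$, and let $T'z=0$ outside $H$. For $s>0$ we apply Brouwer's theorem to the self-map of $\Delta$ which sends $z$ to the normalization of $T'z+s\mathbf 1_H$. This gives $z_s\in\Delta$ and $\mu_s>0$ with
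\[
T'z_s+s\mathbf 1_H=\mu_sz_s .
\]
In particular $z_s>0$ on $H$.

Consider the scheme $\boldsymbol\nu$ consisting of minimizers for $T'z_s$ on $H$ and of Dirac masses elsewhere. It satisfies $P_{\boldsymbol\nu}z_s\le\mu_sz_s$, and the chain started at $F$ never enters $S$. Since $w_0\le C_sz_s$ on $G\setminus S$, we get $q_k(\boldsymbol\nu)\le C_s\mu_s^k$ and therefore $\mu_s\ge\lambda$. Letting $s\to0$ along a subsequence, we find $z\in\Delta$ with $T'z\ge\lambda z$.

We claim that $w+\kappa z\in\mathcal C$ for small $\kappa>0$. Outside $H$ the required inequality follows from $Tw\ge\lambda w$. Let $B\in H$ and let $\nu$ be one of the finitely many splittings of $B$ in $G$. If $\nu(S)=0$, then $\int(w+\kappa z)\,d\nu\ge\kappa\lambda z(B)$. If $\nu(S)>0$, then $\int w\,d\nu>0$, and the same inequality holds for small $\kappa$. This proves the claim, which contradicts the choice of $S$. Thus $w(F)>0$.

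As $w\le Cw_0$, we obtain $\lambda^kw(F)\le T^kw(F)\le Cw_k(F)$. Together with (i) and $w_k(F)\le q_k(\boldsymbol\nu)$, this gives (iii).

\emph{Step 3: Proof that $\lambda<1$.} Suppose that $\lambda=1$. By (ii) and Lemma \ref{lem:jensen}, $\overline w$ is then convex in each variable on $R$. Let $\Pi$ be the nearest point projection onto $R$. The function
\[
f(A):=\overline w(\Pi A)+\Lip(\overline w)\sum_{i=1}^n\dist(A_i,\conv G_i)
\]
is non-negative, Lipschitz and convex in each variable on $\R^n$. It vanishes on $K$, and $f(F)>0$.

By \eqref{eq:qc} there are $v_k\in W_0^{1,2}(\Omega;\R^n)$, extended by zero, with $\dist(F+\nabla v_k,K)\to0$ in $L^2(\Omega)$. For $j\ne i$ we have $\p_jv_{k,i}\to0$ in $L^2$, and hence $v_k\to0$ in $L^2$. So the bounded sequence $V_k:=(\p_iv_{k,i})_i$ tends weakly to zero in $L^2$, and $\p_jV_{k,i}=\p_i\p_jv_{k,i}\to0$ in $W^{-1,2}$. Since $f(F+V_k)\to0$ in $L^1(\Omega)$, Proposition \ref{prop:LMM} yields $f(F)\le0$, a contradiction.
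\end{proof}

The number of length scales in both bounds will be close to $N_*:=\sqrt{2p|\log\epsilon|/\gamma}$. This number satisfies
\begin{equation}\label{eq:Nstar}
\lambda^{N_*^2/(2p)}=\epsilon,\qquad\lambda^{N_*}=\exp\big(-\sqrt{2p\gamma|\log\epsilon|}\big).
\end{equation}

\subsection{Upper bound}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:infinite}]
Let $\boldsymbol\nu$ be as in Proposition \ref{prop:rate}(i). Let $N\ge1$ and $\delta_k:=\lambda^{(N-k)/p}$ for $1\le k\le N$. For a large constant $C_0\ge1$ we define $a_k:G\to[0,\infty)$ and $b_k\ge1$ by $a_N:=C_0w_0$, $b_N:=1$ and
\[
a_{k-1}:=\Big(1+\frac1N\Big)(1+C_0\delta_k)P_{\boldsymbol\nu}a_k+C_0N^{p-1}\delta_k^pw_0,\qquad b_{k-1}:=C_0\delta_k^{-1/2}b_k .
\]
We claim that, if $C_0$ is large enough independently of $N$,
\[
\Phi_B(t)\le a_k(B)+b_kt^{1/2}\quad\text{for all }B\in G,\ t>0,\ 0\le k\le N .
\]
This is clear for $B\in K$ and for $k=N$. Assume it for $k$, and let $B\notin K$. If $t\le\delta_k$, the claim for $k-1$ follows from Proposition \ref{prop:step} applied to $\nu_B$ with $\alpha=\frac12$, $\eta=\frac1N$ and $\delta=\delta_k$, because $t/\delta_k\le b_k(t/\delta_k)^{1/2}$. If $t>\delta_k$, then $\Phi_B(t)\le C_0\le b_{k-1}t^{1/2}$.

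The sum $\sum_k\delta_k$ is bounded uniformly in $N$, and hence so is the product of the factors $(1+\frac1N)(1+C_0\delta_k)$. It follows that
\[
a_0(F)\lesssim q_N(\boldsymbol\nu)+N^{p-1}\sum_{k=1}^N\delta_k^p\,q_{k-1}(\boldsymbol\nu)\lesssim N^{\#G+p}\lambda^N,\qquad b_0\le C_0^N\lambda^{-N^2/(4p)}.
\]
Fix $N_0\in\N$ with $C_0\lambda^{N_0/(2p)}\le\lambda$, and for small $\epsilon$ choose $N:=\lfloor N_*\rfloor-N_0$. Then $N_*^2-N^2\ge2N_0N$, so that \eqref{eq:Nstar} gives
\[
b_0\epsilon^{1/2}\le C_0^N\lambda^{(N_*^2-N^2)/(4p)}\le\lambda^N .
\]
By Lemma \ref{lem:cover}, $\tilde E_\epsilon(F)\lesssim N_*^{\#G+p}\lambda^{N_*}$, which is the asserted bound.
\end{proof}

\subsection{Lower bound}
If we integrated the errors $\beta_k$ as in Section \ref{sec:finite}, they would enter with the first power, and for $p>1$ the constant in the exponent would not be optimal. To make them enter with the power $p$, we modify $\overline w$ so that it tolerates small errors.

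Let $w$ be as in Proposition \ref{prop:rate}(ii), and let $\sigma$ be the smallest distance between two distinct points of one of the sets $G_i$. For $0\le\tau\le\sigma/4$ let $\pi_{i,\tau}:\conv G_i\to\conv G_i$ be the continuous map which equals $a$ within distance $\tau$ of each $a\in G_i$ and is affine on the remaining intervals. It is $2$-Lipschitz and moves points by at most $\tau$. We set
\[
g_\tau(A):=\overline w\big(\pi_{1,\tau}(A_1),\dots,\pi_{n,\tau}(A_n)\big),\qquad A\in R .
\]
The functions $g_\tau$ are non-negative and uniformly bounded, have a common Lipschitz constant $L$, and agree with $w$ on $G$.

\begin{lem}[A Jensen inequality with a margin]\label{lem:margin}
There is $c_0>0$ with the following property. Let $0\le\tau<\tau'\le\sigma/4$ and let $\nu$ be a product probability measure on $R$ whose barycentre $A$ satisfies $g_{\tau'}(A)>0$. Then
\[
\int g_\tau\,d\nu\ge\lambda\Big(1-\frac{2\tau'}\sigma\Big)^ng_{\tau'}(A)+c_0(\tau'-\tau)^n .
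\]
\end{lem}

\begin{proof}
The image of $\nu$ under $(\pi_{1,\tau},\dots,\pi_{n,\tau})$ is a product measure whose barycentre $A'$ satisfies $|A_i'-A_i|\le\tau$ for all $i$. Lemma \ref{lem:jensen} and $Tw\ge\lambda w$ give $\int g_\tau\,d\nu\ge\lambda\overline w(A')$.

Let $a\in G_i$ be such that $\xi:=h_{i,a}(\pi_{i,\tau'}(A_i))>0$. We claim that
\begin{equation}\label{eq:hat}
h_{i,a}(A_i')\ge\Big(1-\frac{2\tau'}\sigma\Big)\xi+\frac{\tau'-\tau}{\diam G}.
\end{equation}
If $|A_i-a|\le\tau'$, then $\xi=1$ and $h_{i,a}(A'_i)\ge1-(\tau+\tau')/\sigma$, which implies \eqref{eq:hat}. Otherwise $A_i$ lies between $a$ and a neighbouring point $b\in G_i$, at distance more than $\tau'$ from both. Then $\xi=(|b-A_i|-\tau')/(|b-a|-2\tau')$ and
\[
h_{i,a}(A_i')\ge\frac{|b-A_i|-\tau}{|b-a|}=\Big(1-\frac{2\tau'}{|b-a|}\Big)\xi+\frac{\tau'-\tau}{|b-a|},
\]
which again implies \eqref{eq:hat}.

Now consider those $B\in G$ for which $w(B)\prod_ih_{i,B_i}(\pi_{i,\tau'}(A_i))>0$. By assumption there is at least one. For each of them we take the product of \eqref{eq:hat} over $i$, with $a=B_i$. Multiplying by $w(B)$ and summing, we obtain the result with $c_0=\lambda(\diam G)^{-n}\min\{w(B):w(B)>0\}$.
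\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:infinite}]
\emph{Step 1: Choice of the parameters.} Let $(u,\chi)$ be a competitor in \eqref{eq:E} with energy $\mathcal E$. We use Section \ref{sec:low} with $N:=\lceil N_*\rceil$ and the scales given by $r_0:=1$ and
\[
\frac{r_{k+1}}{r_k}=\lambda^{\frac{N-k}p},\qquad 0\le k<N .
\]
Then $r_1=\lambda^{N/p}$, and $r_N=\lambda^{N(N+1)/(2p)}\le\epsilon$ by \eqref{eq:Nstar}. For small $\epsilon$ we have $N\ge4/\sigma$ and $Nr_1\le\varrho$, so that \eqref{eq:small} holds. For $1\le k\le N$ we put
\[
\tau_k:=\frac{N-k}{N^2},\qquad I_k:=\int_{\Omega_k}g_{\tau_k}(\chi^k)\,dx,\qquad\tilde\lambda:=\lambda\Big(1-\frac2{\sigma N}\Big)^n .
\]
Note that $\tau_k\le1/N$ and $\tilde\lambda^{-k}\lesssim\lambda^{-k}$ for $k\le N$.

\emph{Step 2: Passing through the scales.} Let $k<N$. At every point $x$ with $L\beta_k(x)\le c_0N^{-2n}$ we have
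\[
M_{r_k}\big(g_{\tau_{k+1}}\circ\chi^{k+1}\big)(x)\ge\tilde\lambda\,g_{\tau_k}(\chi^k(x)).
\]
This is trivial if the right-hand side vanishes. Otherwise it follows from \eqref{eq:indep} and Lemma \ref{lem:margin}, since $\tau_k-\tau_{k+1}=N^{-2}$. By Chebyshev's inequality and Lemma \ref{lem:indep}(ii), the set of the remaining points has measure at most
\[
CN^{2np}\Big(\frac{r_k}{r_{k+1}}\Big)^pe^p\le CN^{2np}\lambda^{k-N}\mathcal E .
\]
As the functions $g_\tau$ are uniformly bounded, \eqref{eq:nested} yields
\[
\tilde\lambda I_k\le I_{k+1}+CN^{2np}\lambda^{k-N}\mathcal E .
\]
Multiplying by $\tilde\lambda^{-k}$ and summing over $1\le k<N$, we get
\[
I_1\lesssim\lambda^{-N}\big(I_N+N^{2np+1}\mathcal E\big).
\]

\emph{Step 3: Conclusion.} Since $g_0=0$ on $K$, \eqref{eq:BV} gives $I_N\lesssim r_N\mathcal E/\epsilon\le\mathcal E$. Since $g_{\tau_1}(F)=w(F)$, Lemma \ref{lem:indep}(i) gives $I_1\ge\varrho^nw(F)-C(\lambda^{-N}\mathcal E)^{1/p}$. Altogether,
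\[
1\lesssim(\lambda^{-N}\mathcal E)^{\frac1p}+N^{2np+1}\lambda^{-N}\mathcal E .
\]
Hence $\mathcal E\gtrsim N^{-2np-1}\lambda^N\gtrsim|\log\epsilon|^{-np-\frac12}\lambda^{N_*}$, and \eqref{eq:Nstar} completes the proof.
\end{proof}

\begin{rmk}[The periodic setting]\label{rmk:per}
The same lower bound holds if the energy is considered on the unit torus, with $\nabla u$ periodic of mean $F$, as in \cite{RT22,Ma26}. Indeed, the Dirichlet condition is needed only in Lemma \ref{lem:indep}(i). On the torus we choose $r_1=1$. Then $\chi^1$ is the mean of $\chi$, so that $|\chi^1-F|\le e$. We replace every $\Omega_k$ by the torus, take $N=\lceil N_*\rceil+1$, and keep the formula for $r_{k+1}/r_k$ for $k\ge1$. Then $r_N=\lambda^{N(N-1)/(2p)}\le\epsilon$, and the rest of the proof is unchanged.
\end{rmk}

\section{The Tartar Square: Proof of Theorem \ref{thm:tartar}}\label{sec:tartar}

It is classical (see \cite{M99a,RT22}) that $K_T^{(qc)}$ is the union of the square $\Sigma:=[-1,1]^2$ and the four segments
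\[
\{-1\}\times[-3,1],\qquad[-3,1]\times\{1\},\qquad\{1\}\times[-1,3],\qquad[-1,3]\times\{-1\}.
\]
Each segment joins a well to a corner of $\Sigma$, and each corner of $\Sigma$ is the midpoint of one segment.

\begin{proof}[Proof of Theorem \ref{thm:tartar}]
By Theorem \ref{thm:infinite} and Proposition \ref{prop:rate} it remains to show that $\lambda=\frac12$.

\emph{Step 1: $\lambda\le\frac12$.} We split each corner of $\Sigma$ into the endpoints of the segment of which it is the midpoint. If $F$ is not a corner, we split it into corners when $F\in\Sigma$, and into the endpoints of its segment otherwise. The resulting scheme satisfies $q_k\le2^{1-k}$.

\emph{Step 2: $\lambda\ge\frac12$.} Let $\boldsymbol\nu$ be a minimizing scheme, and let $B$ be a point which the chain started at $F$ reaches with positive probability. Since $q_k(\boldsymbol\nu)\to0$, also $P_{\boldsymbol\nu}^kw_0(B)\to0$. A quasiconvex function $f$ is convex in each diagonal entry, so
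\[
f(B)\le\limsup_{k\to\infty}P_{\boldsymbol\nu}^kf(B)\le\max_{K_T}f .
\]
Thus $B\in K_T^{(qc)}$. The points of $\supp\nu_B$ are reached as well, so the box which they span lies in $K_T^{(qc)}$. It is therefore contained in $\Sigma$ or in one of the four segments.

Consider $g(A):=\min\big\{1,\frac12(3-\max\{|A_1|,|A_2|\})\big\}$. On $\Sigma$ we have $g=1$. On each segment, parametrized affinely by $s\in[0,1]$ with $s=0$ at the well, we have $s\le g=\min\{1,2s\}\le2s$. In either case $\int g\,d\nu_B\ge\frac12g(B)$. As $g\le w_0$ on $G$, it follows that
\[
q_k(\boldsymbol\nu)\ge P^k_{\boldsymbol\nu}g(F)\ge2^{-k}g(F).
\]
Since $g(F)>0$, we conclude that $\lambda\ge\frac12$.
\end{proof}

\end{document}
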